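\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Mirror Symmetry Singles Out the Triangular Bi-Pyramid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\stopproof{\hfill$\spadesuit$\medskip}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}

\begin{document}
\maketitle

\begin{abstract}
R. E. Schwartz proved, by a large computer search, that the triangular
bi-pyramid is the unique $5$-point minimizer on the sphere for five
specific polynomial potentials. He deduced the same for the Riesz
potentials with exponent in $(-2,13]-\{0\}$. We give a short proof of
both results that can be checked by hand. The equilibrium equations
force a minimizer to have two perpendicular planes of symmetry, and one
quadratic estimate then handles the symmetric configurations.
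\end{abstract}

\section{Introduction}

\subsection{The Five Point Problem}

Let $P=(p_1,\dots,p_5)$ be a configuration of distinct points on the unit
sphere $S^2\subset\R^3$. Its energy with respect to a potential $F$ is
$$\E_F(P)=\sum_{i<j}F(\|p_i-p_j\|).$$
The {\it triangular bi-pyramid\/} (TBP) consists of two antipodal points
and an equilateral triangle on the great circle midway between them.
The potentials of interest are
$$R_s(r)={\rm sign}(s)\,r^{-s},\qquad G_k(r)=(4-r^2)^k,\qquad
G_{10}^{\#}=G_{10}+28G_5+102G_2.$$
The case $R_1$ is Thomson's problem for five electrons.

Dragnev, Legg and Townsend [{\bf DLT}] showed that the TBP minimizes the
logarithmic energy. Computer-assisted proofs followed for $R_{-1}$ in
[{\bf HS}] and for $R_1,R_2$ in [{\bf S1}]. The biquadratic potentials
are covered by [{\bf T}, Theorem 1.1]:

\begin{theorem}[Tumanov]\label{tum}
The TBP is the unique minimizer for $ar^4-br^2+c$ whenever $a>0$ and $b>8a$.
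\end{theorem}

Letting $b\to 8a$ shows that the TBP is a minimizer for $G_2$. Tumanov
also remarked that the same result for $G_3$ and $G_5$ would settle $R_s$
for small $|s|$. This was the starting point of Schwartz's paper [{\bf S2}].

\subsection{Results}

We give new proofs of the two theorems of [{\bf S2}]. Uniqueness is always
meant up to isometry and relabeling.

\begin{theorem}[Main]\label{main}
Each of $G_3,G_4,G_5,G_6,G_{10}^{\#}$ has the TBP as its unique minimizer.
\end{theorem}

\begin{theorem}\label{riesz}
For every $s\in(-2,13]-\{0\}$, the potential $R_s$ has the TBP as its
unique minimizer.
\end{theorem}

Our proofs of the Main Theorem, and of Theorem \ref{riesz} for $s\geq2$,
use no outside results. For $s<2$ we use Theorem \ref{tum}, as
[{\bf S2}] does.

\subsection{Outline of the Paper}

In \S2 we prove two preliminary facts about minimizers.
In \S3 we prove the Symmetry Theorem, which puts every minimizer in an
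explicit $2$-parameter family. This is the heart of the paper.
In \S4 we reduce the problem within that family to an inequality in one
variable. In \S5 we check this inequality, which proves the Main Theorem and
also Theorem \ref{riesz} for $s\in[2,13]$.
In \S6 we treat the remaining exponents.

\subsection{Discussion}

The proof in [{\bf S2}] cuts a $7$-dimensional space into millions of
blocks, tests them with interval arithmetic, and adds a computer analysis of
the Hessian near the TBP. The streamlined treatment in [{\bf S3}] still
rests on such a search. It also goes further and locates the phase transition
near $s=15.048$, which we do not attempt. The semidefinite bounds in
[{\bf dL}] are numerically sharp for several exponents, but they too need a
large computation. The only numerical work below is the evaluation of
elementary functions of one variable at about twenty points.

Several of our ideas have precedents. Looking for a mirror symmetry in the
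equilibrium equations is the strategy of [{\bf DLT}] and [{\bf T}], and
Dragnev and Musin [{\bf DM}] exploit the low rank of the matrix of these
equations. Those papers rely on identities special to the logarithmic or
biquadratic potential. We instead order the points by their Gale diagram, a
classical device (see [{\bf Z}]), and then argue with inequalities.
The $2$-parameter family appears in [{\bf S3}], where it is reached by
symmetrizing configurations near a square pyramid.
The estimates in \S2 are low degree cases of the linear programming
method [{\bf Y}], [{\bf CK}], and [{\bf T}] excludes planar configurations
in the same way. The argument in \S6 is a version of Tumanov's remark.

\section{Basic Facts about Minimizers}

\subsection{The Potentials}

We write potentials as functions of the dot product $t=1-r^2/2$. We set
$t_{ij}=p_i\cdot p_j$ and $\E=\sum_{i<j}f(t_{ij})$. Let $g_k(t)=(1+t)^k$.
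Until the end of \S5, the function $f$ is one of
$$g_3,\ g_4,\ g_5,\ g_6,\qquad g^{\#}=128g_{10}+112g_5+51g_2,$$
$$\rho_n(t)=\frac{(1-t)^{1-n}}{n-1},\qquad 2\leq n\leq 15/2.$$
Up to positive factors, these are the potentials in the Main Theorem and the
potentials $R_s$ with $s=2n-2\in[2,13]$. Note that $\rho_n'(t)=(1-t)^{-n}$.

Each $f$ is a finite or infinite combination of $g_0,g_1,g_2,\dots$ with
non-negative coefficients. So all derivatives of $f$ are non-negative on
$[-1,1)$. Moreover $f$ and $f'$ are strictly increasing, and hence
$f'>0$ on $(-1,1)$. The TBP has energy
$$\E_0=6f(0)+3f(-1/2)+f(-1).$$

We temporarily allow repeated points, setting $\rho_n(1)=\infty$. Then a
minimizer exists by compactness, and {\it we fix one, called\/} $P$.
It satisfies $\E\leq\E_0$.

Suppose the points span a space of dimension $D$. We have
$\|\sum p_i\|^2\geq0$, and the Gram matrix $(t_{ij})$ has trace $5$ and
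rank $D$. Hence
\begin{equation}\label{moments}
\sum_{i<j}t_{ij}\geq-\frac52,\qquad
\sum_{i<j}t_{ij}^2\geq\frac12\Big(\frac{25}{D}-5\Big)\geq\frac53.
\end{equation}

\subsection{The Monotonicity Lemma}

Define $\psi(t)=(1-t)f'(t)$.

\begin{lemma}[Monotonicity]
The points of $P$ are distinct. If $t'<t$ are two of the ten dot products
of $P$, then $\psi(t')<\psi(t)$.
\end{lemma}

\startproof
For $\rho_n$ this is clear, since the energy is finite and
$\psi=(1-t)^{1-n}$.

Let $f$ be $g_4,g_5,g_6$ or $g^{\#}$, and let $\ell$ be the tangent line
to $f$ at $-1/3$. By (\ref{moments}),
$\sum\ell(t_{ij})\geq 10\ell(-1/4)=9\ell(-1/3)+\ell(1/2)$.
The function $f-\ell$ is non-negative, and it increases for $t\geq-1/3$.
So a dot product of $1/2$ or more would give $\E\geq9f(-1/3)+f(1/2)$.
For $g_4$ this exceeds $6.8>\E_0$, and in the other cases
$f(1/2)>7f(0)>\E_0$. Hence all ten dot products are less than $1/2$.

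Put $u=1+t\in(0,3/2)$. For $g_k$ we have $\psi'=ku^{k-2}(2k-2-ku)$, which is
positive when $k\geq4$. For $g^{\#}$ we have
$$\psi'=1280u^8(18-10u)+560u^3(8-5u)+204(1-u).$$
Only the last term can be negative. In that case $u>1$, the last term exceeds
$-102$, and the middle term exceeds $280$. So again $\psi'>0$.

Finally let $f=g_3$. We have
$$g_3(t)=h(t)+\tfrac32t^2+\tfrac{39}{16}t+\tfrac{15}{16},\qquad
h(t)=(1+t)(t+\tfrac14)^2\geq0.$$
By (\ref{moments}),
$\sum h(t_{ij})\leq\frac{51}{8}-\frac{185}{32}=\frac{19}{32}$.
Since $h$ increases on $[0,1]$ and $h(1/2)=\frac{27}{32}$, all ten dot
products are less than $1/2$. Now $\psi$ increases up to $1/3$ and decreases
afterwards. If $t'<t$ and $\psi(t')\geq\psi(t)$, then $t>1/3$ and
$\psi(t')>\psi(1/2)>\psi(1/8)$, so $t'>1/8$. But then
$h(t)+h(t')>\frac{49}{108}+\frac{81}{512}>\frac{19}{32}$, a contradiction.
\stopproof

\subsection{The Hemisphere Lemma}

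For $i\neq j$ let $\omega_{ij}=\omega_{ji}=f'(t_{ij})\geq0$. Lagrange
multipliers give numbers $\omega_{ii}$ for which the
{\it equilibrium equations\/} hold:
\begin{equation}\label{force}
\sum_{j=1}^5\omega_{ij}p_j=0,\qquad i=1,\dots,5.
\end{equation}

\begin{lemma}[Hemisphere]
No closed hemisphere contains $P$.
\end{lemma}

\startproof
Suppose $e$ is a unit vector and all the heights $h_i=e\cdot p_i$ are
non-negative. If two are positive, say $h_1$ and $h_2$, reflect $p_1$ in
$e^\perp$. This replaces $t_{1j}$ by $t_{1j}-2h_1h_j$ and lowers the energy.
If only $h_1$ is positive, choose $i\neq1$ with $p_i\neq-p_1$. Then
$\omega_{i1}>0$, but (\ref{force}) gives $\omega_{i1}h_1=0$.

If all the heights vanish then $D\leq2$. For $k\geq1$, Bernoulli's
inequality gives $g_k(t)\geq(1+t)(1+(k-1)t)$. By (\ref{moments}), the
$g_k$ energy of $P$ is at least
$$10-\tfrac52k+\tfrac{15}4(k-1)=\tfrac{25+5k}4\geq 6+3\cdot2^{-k}.$$
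The right side is the $g_k$ energy of the TBP, and the inequality is strict
for $k\geq2$. So $\E>\E_0$, a contradiction.
\stopproof

\section{The Symmetry Theorem}

\subsection{Main Result}

For $a,b\in(-1,1)$, let $P(a,b)$ be the configuration
$$(\pm\sqrt{1-a^2},0,-a),\qquad(0,0,1),\qquad(0,\pm\sqrt{1-b^2},-b).$$
The TBP is $P(0,1/2)$, and $P(a,a)$ is a pyramid with square base.

\begin{theorem}[Symmetry]
The minimizer $P$ is isometric to some $P(a,b)$ with $0\leq a\leq b$ and
$a\leq1/2$.
\end{theorem}

\subsection{Ordering the Points}

A {\it relation\/} is a vector $\alpha\in\R^5$ such that
$\sum\alpha_ip_i=0$. By (\ref{force}), every row and column of
$(\omega_{ij})$ is a relation.

By the Hemisphere Lemma, the origin is interior to the convex hull of $P$.
So the relations form a $2$-dimensional space, and some relation $c$ has all
its entries positive. Extend $c$ to a basis $c,c'$, put $\gamma_i=c_i'/c_i$,
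and label the points so that
$$\gamma_1\leq\gamma_2\leq\gamma_3\leq\gamma_4\leq\gamma_5.$$
These numbers are not all equal. The relations are exactly the vectors
$\alpha_i=c_i\,\ell(\gamma_i)$, where $\ell$ is an affine function. An affine
function which is non-negative at $\gamma_1$ and $\gamma_5$ is non-negative
at $\gamma_3$. Applying this to the third row of $(\omega_{ij})$ gives
\begin{equation}\label{diag}
\omega_{33}\geq0.
\end{equation}

Let $\lambda_i=c_i|\gamma_i-\gamma_3|$. The choice
$\ell(\gamma)=\gamma_3-\gamma$ gives the relation
\begin{equation}\label{cross}
\lambda_1p_1+\lambda_2p_2=\lambda_4p_4+\lambda_5p_5.
\end{equation}
After negating $c'$ and reversing the labels if necessary, we have
\begin{equation}\label{wlog}
\lambda_1+\lambda_2\geq\lambda_4+\lambda_5.
\end{equation}
The $\lambda_i$ do not all vanish, so $\gamma_1<\gamma_3$ and $\lambda_1>0$.
Since $\gamma_2$ is a convex combination of $\gamma_1$ and $\gamma_3$, there
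are constants $\mu,\kappa\geq0$ such that
\begin{equation}\label{between}
\alpha_2=\mu\alpha_1+\kappa\alpha_3\quad\hbox{for every relation }\alpha.
\end{equation}
The relation (\ref{cross}) shows that $\mu=\lambda_2/\lambda_1$.
Applying (\ref{between}) to the last three columns of $(\omega_{ij})$, and
using (\ref{diag}), we get
\begin{equation}\label{key}
\omega_{2j}\geq\mu\,\omega_{1j},\qquad j=3,4,5.
\end{equation}

\subsection{The First Mirror}

\begin{lemma}\label{first}
Each of $p_3,p_4,p_5$ is perpendicular to $p_1-p_2$.
\end{lemma}

\startproof
Suppose first that $\mu<1$. We claim that
\begin{equation}\label{claim}
\mu(1-t_{2j})<1-t_{1j},\qquad j=4,5.
\end{equation}
This is obvious when $t_{2j}\geq t_{1j}$. When $t_{2j}<t_{1j}$, it
follows from (\ref{key}) and the Monotonicity Lemma:
$$\mu\,\omega_{1j}(1-t_{2j})\leq\psi(t_{2j})<\psi(t_{1j})
=\omega_{1j}(1-t_{1j}).$$
Rewrite (\ref{claim}) as
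$(\lambda_1p_1-\lambda_2p_2)\cdot p_j<\lambda_1-\lambda_2$.
Since $\lambda_1>\lambda_2$, the vector in (\ref{cross}) is nonzero, so
$\lambda_4$ and $\lambda_5$ do not both vanish. Multiplying by $\lambda_j$,
summing over $j=4,5$, and using (\ref{cross}), we find
$$\lambda_1^2-\lambda_2^2
=(\lambda_1p_1-\lambda_2p_2)\cdot(\lambda_1p_1+\lambda_2p_2)
<(\lambda_1-\lambda_2)(\lambda_4+\lambda_5).$$
This contradicts (\ref{wlog}).

Therefore $\mu\geq1$. Now (\ref{key}) gives $t_{2j}\geq t_{1j}$ for
$j=3,4,5$, and (\ref{between}) gives $c_2\geq c_1$. The dot product of
$\sum c_ip_i=0$ with $p_2-p_1$ is
$$(c_2-c_1)(1-t_{12})+\sum_{j=3}^5c_j(t_{2j}-t_{1j})=0.$$
All the terms are non-negative, so they all vanish.
\stopproof

\subsection{The Second Mirror}

Define
$$w=\frac{p_1+p_2}2,\qquad z=\frac{p_4+p_5}2,\qquad v=\frac{p_4-p_5}2,$$
$$m=w\cdot z,\qquad\tau=p_3\cdot z,\qquad\xi=w\cdot v,\qquad\eta=p_3\cdot v.$$
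By Lemma \ref{first}, we have $t_{13}=t_{23}$ and
$$t_{14}=t_{24}=m+\xi,\quad t_{15}=t_{25}=m-\xi,\quad
t_{34}=\tau+\eta,\quad t_{35}=\tau-\eta.$$
Dotting any relation with $p_1-p_2$ shows that $\alpha_1=\alpha_2$. So
$\lambda_1=\lambda_2$ and $\omega_{11}=\omega_{12}$, and the equilibrium
equations at $p_1$ and $p_3$ become
\begin{align}
2\omega_{12}w+\omega_{13}p_3+\omega_{14}p_4+\omega_{15}p_5&=0,\label{row1}\\
2\omega_{13}w+\omega_{33}p_3+\omega_{34}p_4+\omega_{35}p_5&=0.\label{row3}
\end{align}

\begin{lemma}\label{signs}
We have $m\geq0$, $t_{13}\leq0$, $\|z\|\leq1/2$, and $-1/2\leq\tau\leq0$.
\end{lemma}

\startproof
Dotting (\ref{cross}) with $z$ gives
$2\lambda_1m=(\lambda_4+\lambda_5)\|z\|^2$, so $m\geq0$.
Since $\|p_3+p_4+p_5\|^2\geq0$, the average of $t_{34},t_{35},t_{45}$ is at
least $-1/2$. As $f$ is convex and increasing,
$$\E_0\geq\E\geq f(-1)+3f(-1/2)+2f(t_{13})+4f(m).$$
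This forces $t_{13}\leq0$, and so $\omega_{13}\leq f'(0)$. The convexity of
$f'$ gives $\omega_{14}+\omega_{15}\geq2f'(m)\geq2f'(0)$. Dotting
(\ref{row1}) with $z$ now gives
$$2f'(0)\|z\|^2\leq-\omega_{13}\tau\leq f'(0)\|z\|.$$
The remaining claims follow, because $|\tau|\leq\|z\|$.
\stopproof

\begin{lemma}\label{second}
We have $\xi=\eta=0$.
\end{lemma}

\startproof
Since $f''$ is convex, we can write $\omega_{14}-\omega_{15}=A\xi$ and
$\omega_{34}-\omega_{35}=B\eta$, where
$$A\geq2f''(m)\geq2f''(0),\qquad B\geq2f''(\tau)\geq2f''(-1/2).$$
Dotting (\ref{row1}) and (\ref{row3}) with $v$ gives the linear system
$$(2\omega_{12}+A\|v\|^2)\,\xi+\omega_{13}\,\eta=0,\qquad
2\omega_{13}\,\xi+(\omega_{33}+B\|v\|^2)\,\eta=0.$$
Here $\omega_{12},\omega_{33}\geq0$ and $\|v\|^2=1-\|z\|^2\geq3/4$. So the
determinant is positive provided that
$$9f''(0)f''(-1/2)>8f'(0)^2.$$
For $g_k$ this says $9(k-1)^2>2^{k+1}$, which holds for $k=3,4,5,6$.
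For $g^{\#}$ it says $9\cdot13862\cdot427>8\cdot1942^2$, which also holds.
For $\rho_n$ it says $n^2(2/3)^n>4/3$. This holds at $n=2$ and $n=8$, and
hence in between by log-concavity.
\stopproof

The vectors $p_1-p_2$ and $p_4-p_5$ are nonzero and perpendicular. By Lemmas
\ref{first} and \ref{second}, each of $p_3,w,z$ is perpendicular to both of
them. So $w=t_{13}p_3$ and $z=\tau p_3$, and $P$ is isometric to
$P(-t_{13},-\tau)$. By Lemma \ref{signs}, both parameters are non-negative and
the second is at most $1/2$. Since $P(a,b)$ and $P(b,a)$ are isometric, the
Symmetry Theorem follows.

\section{Symmetric Configurations}

\subsection{Three Auxiliary Functions}

The energy of $P(a,b)$ is
$$\Phi(a,b)=f(2a^2-1)+f(2b^2-1)+2f(-a)+2f(-b)+4f(ab).$$
For $x\in[0,1/2]$ we put $d=1-2x$ and define
\begin{align*}
J(x)&=\frac{f'(-x)-2xf'(2x^2-1)}{d},\\
\Theta(x)&=\frac{\Phi(0,x)-\E_0}{d^2}
=\frac{2f(-x)+f(2x^2-1)-3f(-1/2)}{d^2},\\
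W(x)&=x^2\Big(2f''(0)+\tfrac16f^{(4)}(-x/2)\Big).
\end{align*}
At $x=1/2$ we take limits. The derivative of $\Phi(0,x)$ is $-2d\,J(x)$, so
\begin{equation}\label{theta}
\Theta(x)=\int_0^1 y\,J\Big(\frac{1-y(1-2x)}2\Big)\,{\rm d}y
\ \geq\ \frac12\min_{[0,1/2]}J.
\end{equation}
For the potential $g_k$, with any $k\geq1$,
\begin{equation}\label{Jk}
J=\frac{k}{2^{k-1}}\cdot\frac{(1+d)^{k-1}-(1-d)^{2k-1}}d
=\frac{k}{2^{k-1}}\bigg(\sum_{i=0}^{k-2}(1+d)^i
+\sum_{i=0}^{2k-2}(1-d)^i\bigg).
\end{equation}
This is positive and convex. By linearity and (\ref{theta}),
{\it both $J$ and $\Theta$ are positive and convex on $[0,1/2]$ for each of
our potentials.}

For $\rho_n$ we write $J_n$ and $W_n$. When $x<1/2$,
\begin{equation}\label{Jn}
J_n(x)=(1+x)^{-n}\cdot\frac{1-2x(2-2x)^{-n}}{1-2x}.
\end{equation}
As a function of $n\geq0$, the second factor is positive and concave. So
$\log J_n$ is concave in $n$, and it vanishes at $n=0$. Hence
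$J_n^{1/n}$ is non-increasing in $n$. Put $N=15/2$. Since
$J_1(x)=1/(1-x^2)$, we get
\begin{equation}\label{sandwich}
J_N(x)^{n/N}\leq J_n(x)\leq(1-x^2)^{-n},\qquad 1\leq n\leq N.
\end{equation}
By continuity this also holds at $x=1/2$.

\subsection{Locating the Minimizer}

Let $P=P(a,b)$ be as in the Symmetry Theorem. The partial derivatives of
$\Phi$ vanish at $(a,b)$:
\begin{equation}\label{crit}
\begin{aligned}
f'(-a)&=2af'(2a^2-1)+2bf'(ab),\\
f'(-b)&=2bf'(2b^2-1)+2af'(ab).
\end{aligned}
\end{equation}
Let $x_0=0.34$ for $g_3,g_4,g_5,g_6$, and let $x_0=0.29$ for $g^{\#}$ and
$\rho_n$.

\begin{lemma}\label{range}
We have $x_0<a+b\leq1/2$.
\end{lemma}

\startproof
We start with the upper bound. For $\rho_n$, it follows from (\ref{crit}) and
(\ref{sandwich}):
$$2bf'(ab)=(1-2a)J_n(a)\leq(1-2a)f'(a^2)\leq(1-2a)f'(ab).$$
For the five polynomials, $f'(t)/u^2$ is non-decreasing when
$u=1+t\geq1/2$. (For $g^{\#}$ it equals $1280u^7+560u^2+102/u$, and
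$1120u>102/u^2$.) Suppose $a+b>1/2$. Then $b>1/4$, so $4b^2\geq a$ and
$$2b(1+ab)^2\geq2b+4ab^2>1-2a+a^2=(1-a)^2.$$
Hence $2bf'(ab)>f'(-a)$, which contradicts (\ref{crit}).

Now let $x=a+b$. Add the equations (\ref{crit}). Since $f'$ is convex and
increasing, we obtain
$$f'(-x/2)\leq x\big(f'(x^2/4)+f'(2x^2-1)\big).$$
The left side decreases with $x$ and the right side increases, so it is
enough to see that this inequality fails at $x_0$.
\begin{itemize}
\item For $g_k$, divide by $k$. The left side is at least $0.83^5>0.393$. The
right side is $0.34\,(1.0289^{k-1}+0.2312^{k-1})<0.34\cdot1.154<0.393$.
\item For $g^{\#}$, the left side exceeds $699$ and the right side is less
than $660$.
\item For $\rho_n$, the ratio of the right side to the left is at most
$0.29\,(1.17^n+0.63^n)$. This is convex in $n$, and less than $0.96$ at
both $n=0$ and $n=N$.
\end{itemize}
This proves the lower bound.
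\stopproof

\subsection{The Comparison Lemma}

\begin{lemma}[Comparison]
Suppose that $x=a+b$ satisfies
\begin{equation}\label{target}
J(x)+\sqrt{\Theta(x)W(x)}>f'(0).
\end{equation}
Then $P$ is the TBP.
\end{lemma}

\startproof
Let $a$ and $b$ vary with their sum $x$ held fixed, and regard $\Phi(a,b)$ as a
function $\phi(m)$ of $m=ab\in[0,x^2/4]$. Then $a,b=x/2\mp\sqrt q$, where
$q=x^2/4-m$. Taylor expansion gives
$$2f(-a)+2f(-b)=4\sum_{i\geq0}\frac{f^{(2i)}(-x/2)}{(2i)!}\,q^i.$$
Since $g_k(2y^2-1)=2^ky^{2k}$, the sum $f(2a^2-1)+f(2b^2-1)$ is also a power
series in $q$ with non-negative coefficients. The remaining term of $\phi$ is
$4f(m)$. Therefore
$$\phi''(m)\geq4f''(0)+\tfrac13f^{(4)}(-x/2)=2W/x^2.$$
We also have $\phi(0)=\E_0+\Theta d^2$. Differentiating $\Phi(a,x-a)$ at
$a=0$ gives
$$x\phi'(0)=\Phi_a(0,x)-\Phi_b(0,x)=2d\,(J-f'(0)).$$
Set $y=m/x$. By Taylor's Theorem,
\begin{align*}
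\Phi(a,b)-\E_0&\geq\Theta d^2+2(J-f'(0))\,yd+Wy^2\\
&=\big(d\sqrt\Theta-y\sqrt W\big)^2+2yd\,\big(J+\sqrt{\Theta W}-f'(0)\big).
\end{align*}
At the minimizer the left side is at most $0$, while $y,d\geq0$. By
(\ref{target}), both terms on the last line must vanish. So $y=d=0$, and
$(a,b)=(0,1/2)$.
\stopproof

\section{The End of the Proof}

It remains to verify (\ref{target}) for $x\in[x_0,1/2]$. We will use the
following {\it three point rule\/}. If $F$ is convex on an interval and
$F(y)\leq F(y\pm\delta)$, then throughout the interval
$$F\geq2F(y)-\max\{F(y-\delta),F(y+\delta)\}.$$
Indeed, $F\geq F(y)$ outside $[y-\delta,y+\delta]$, and on each half of this
segment $F$ lies above the extension of the chord over the other half.

\subsection{The First Three Cases}

Since $(1+d)^i+(1-d)^i\geq2$, Equation (\ref{Jk}) gives
$J\geq k(k-1)2^{2-k}$. We combine this with (\ref{theta}) and $x>1/3$.
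\begin{itemize}
\item For $g_3$ we have $J\geq3=f'(0)$ and $\Theta W>0$.
\item For $g_4$ we have $J\geq3$, $\Theta\geq3/2$ and $W=28x^2>3$.
So the left side of (\ref{target}) exceeds $3+\sqrt{9/2}>4$.
\item For $g_5$ we have $J\geq5/2$, $\Theta\geq5/4$ and $W=x^2(60-10x)>6$.
So the left side of (\ref{target}) exceeds $5/2+\sqrt{15/2}>5$.
\end{itemize}

\subsection{The Last Two Cases}

For $g_6$ and $g^{\#}$ respectively,
\begin{align*}
W&=60x^2+60x^2(1-x/2)^2,\\
W&=27724x^2+107520x^2(1-x/2)^6+2240x^2(1-x/2).
\end{align*}
The functions $x^2(1-x/2)^i$ increase on $[0,1/2]$ when $i\leq6$. Evaluating
all but the first term at $x_0$ gives $W\geq W_*$ on $[x_0,1/2]$, where $W_*$
is shown in the table. The three point rule gives $\Theta\geq\theta$, where
$\theta$ is also shown. Put
$$\Lambda(x)=J(x)+\sqrt{\theta\,W_*(x)}.$$
The values of $\Theta,J,\Lambda$ below are rounded to the last digit shown.
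$$
\begin{array}{c|c|c}
&g_6&g^{\#}\\ \hline
x_0&0.34&0.29\\
W_*(x)&60x^2+4.77&27724x^2+3693\\ \hline
\Theta(0.32)&1.1646&294.75\\
\Theta(0.34)&1.1581&294.66\\
\Theta(0.36)&1.1590&296.11\\
\theta&1.15&293\\ \hline
J(1/4)&2.847&686.7\\
J(x_0)&2.340&626.7\\
\Lambda(1/4)&5.978&1947.6\\
\Lambda(x_0)&6.009&1955.3\\ \hline
f'(0)&6&1942
\end{array}
$$
The function $\Lambda$ is a sum of two convex functions, and
$\Lambda(1/4)<\Lambda(x_0)$. So on $[x_0,1/2]$ we have
$\Lambda\geq\Lambda(x_0)>f'(0)$. This gives (\ref{target}) and completes the
proof of the Main Theorem.

\subsection{The Power Laws}

We first take $n=N=15/2$. To four places, (\ref{Jn}) gives
$$J_N(0.32)=0.3242,\qquad J_N(0.36)=0.3156,\qquad J_N(0.40)=0.3192.$$
By the three point rule, $J_N>0.3$ on $[0,1/2]$. Next,
$$W_n(x)=2nx^2+\frac{n(n+1)(n+2)}6\,x^2(1+x/2)^{-n-3}.$$
The function $x^2(1+x/2)^{-21/2}$ increases up to $x=8/17$ and then
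decreases. It exceeds $0.0202$ at both ends of $[0.29,1/2]$. So on this interval
$$W_N>15\cdot0.29^2+100.9375\cdot0.0202>3.3.$$

Now we pass to smaller $n$. For $x\geq0.29$, both terms of $W_n/n^2$ decrease
with $n$. For the second term, the logarithmic derivative is
$$\frac{n^2-2}{n(n+1)(n+2)}-\log(1+x/2)<\frac18-\log1.145<0,$$
where the bound $1/8$ amounts to $n(n-3)^2+(n^2-7n+16)>0$.
Put $\nu=n/N\leq1$ and $j=0.3^{\nu}$. Using (\ref{sandwich}) and
(\ref{theta}), we have on $[0.29,1/2]$
$$J\geq j,\qquad\Theta\geq j/2,\qquad W>3.3\,\nu^2.$$
Since $\sinh$ is convex on $[0,\infty)$,
$$\frac{1-j}{\sqrt j}=2\sinh\Big(\frac\nu2\log\frac{10}3\Big)
\leq\nu\,\frac{0.7}{\sqrt{0.3}}<\nu\sqrt{1.65}.$$
Hence $J+\sqrt{\Theta W}>j+\nu\sqrt{1.65\,j}>1=f'(0)$. This is
(\ref{target}), and it proves Theorem \ref{riesz} for $s\in[2,13]$.

\section{The Small Exponents}

The TBP is a minimizer for $G_1$ by (\ref{moments}), and for $G_2$ by Theorem
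\ref{tum}. It is the unique minimizer for $G_3,G_4,G_5$ by the Main Theorem.

\begin{lemma}\label{resolvent}
For each $z\geq0$, the TBP is the unique minimizer for $1/(r^2+z)$.
\end{lemma}

\startproof
Put $x=4-r^2\in[0,4)$, $y=4+z$, and $\epsilon=1/(y+2)$. The polynomial
$$\Pi(x)=x(x-1)^2(x-2)^2=x^5-6x^4+13x^3-12x^2+4x$$
is non-negative for $x\geq0$. It vanishes at $x=0,1,2$, the values which occur
in the TBP. Thus
$$\frac{\Pi(y)}{r^2+z}=\frac{\Pi(y)}{y-x}\ \geq\
\frac{\Pi(y)-\Pi(x)}{y-x}+\epsilon\,\Pi(x),$$
with equality at all the distances of the TBP. The right side is a polynomial
in $x$. Its coefficients of $x,x^2,x^3,x^4,x^5$ are
$$y(y-3)^2+4(y-3)+4\epsilon,\quad(y-3)^2+4-12\epsilon,\quad
(y^2-4y+1)\epsilon,\quad(y-4)\epsilon,\quad\epsilon.$$
Since $y\geq4$, these are non-negative, and the last is positive. As
$x^k=G_k(r)$, the TBP is the unique minimizer for the right side. Hence it is
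the unique minimizer for the left side.
\stopproof

For $0<|s|<2$, the beta integral gives
$$R_s(r)={\rm sign}(s)+\frac{|\sin(\pi s/2)|}{\pi}
\int_0^\infty\Big(\frac1{r^2+z}-\frac1{1+z}\Big)z^{-s/2}\,{\rm d}z.$$
Integrating the strict inequality from Lemma \ref{resolvent} shows that the
TBP is the unique minimizer for $R_s$. This completes the proof of Theorem
\ref{riesz}.

\section{References}

\begin{list}{}{\setlength{\leftmargin}{0pt}}
\item{} [{\bf CK}] H. Cohn and A. Kumar, {\it Universally optimal distribution
of points on spheres\/}, J. Amer. Math. Soc. {\bf 20} (2007), 99--148.

\item{} [{\bf dL}] D. de Laat, {\it Moment methods in energy minimization: New
bounds for Riesz minimal energy problems\/}, arXiv:1610.04905.

\item{} [{\bf DLT}] P. D. Dragnev, D. A. Legg and D. W. Townsend,
{\it Discrete logarithmic energy on the sphere\/}, Pacific J. Math. {\bf 207}
(2002), 345--357.

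\item{} [{\bf DM}] P. D. Dragnev and O. R. Musin, {\it Log-optimal
$(d+2)$-configurations in $d$-dimensions\/}, arXiv:1909.09909.

\item{} [{\bf HS}] X. Hou and J. Shao, {\it Spherical distribution of 5 points
with maximal distance sum\/}, arXiv:0906.0937.

\item{} [{\bf S1}] R. E. Schwartz, {\it The five-electron case of Thomson's
problem\/}, Experimental Math. {\bf 22} (2013), 157--186.

\item{} [{\bf S2}] R. E. Schwartz, {\it The triangular bi-pyramid minimizes a
range of power law potentials\/}, arXiv:1512.04628.

\item{} [{\bf S3}] R. E. Schwartz, {\it Divide and conquer: A distributed
approach to five point energy minimization\/}, arXiv:2301.05090.

\item{} [{\bf T}] A. Tumanov, {\it Minimal biquadratic energy of five
particles on a 2-sphere\/}, Indiana Univ. Math. J. {\bf 62} (2013),
1717--1731; arXiv:1208.5044.

\item{} [{\bf Y}] V. A. Yudin, {\it Minimum potential energy of a point system
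of charges\/}, Discrete Math. Appl. {\bf 3} (1993), 75--81.

\item{} [{\bf Z}] G. M. Ziegler, {\it Lectures on Polytopes\/}, Graduate Texts
in Mathematics 152, Springer (1995), Lecture 6.
\end{list}

\end{document}
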